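# Attractor Control Using Limited Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much chaos a static state feedback of given gain can create. For $\dot a=F(a)+Gb$, a control law with Lipschitz constant $L$ produces entropy at most $\frac12\|G\|_*L+O(1)$ in a bounded region, where $\|G\|_*$ is the sum of the singular values of the input matrix. We prove that this rate is attained near every linearly controllable equilibrium, provided there are at least two more states than inputs. The error is $O(1)$ under a generic spectral condition and $o(L)$ without it. The laws are smooth, have arbitrarily small amplitude, and create uniformly hyperbolic attractors. For the forced Lorenz benchmark of machine learning control, the optimal Lyapunov exponent is therefore $L/2+O(1)$, and the optimal long-time cost has exact order $e^{-L/2}$.

---

Chaotic motion is often useful. It speeds up mixing in fluids and spreads mechanical energy away from resonances. A controller may then be asked to make a system as chaotic as possible, and one would like to know how well this can be done.

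Several methods create chaos by feedback. They include the assignment of Lyapunov exponents for maps [1], sawtooth or delayed laws of small amplitude [2,3], and nonlinear laws for flows [4]. Entropy has also been maximized over sequences of prescribed shears [5]. Duriez *et al.* [6] used genetic programming to maximize the largest Lyapunov exponent of a forced Lorenz system. They found $\lambda_1=0.715$, $2.072$ and $17.613$ for strong, weak and zero penalties on the actuation. Reinforcement learning has since been used to sustain chaos at the same Lorenz parameters [7]. To our knowledge, the optimum over all feedback laws of a given gain has not been determined, for this benchmark or in general.

Upper bounds follow from classical volume estimates [8,9]. The difficulty is to attain them. The actuators reach only a few directions, and stretched material must be folded back. Folding takes time, and it can create stable periodic orbits that capture the motion.

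We use the gain almost entirely for linear stretching and compression, and perform many folds simultaneously in a negligible fraction of the time. This gives the sharp constant for single and multiple inputs. We first derive the general law and then apply it to coupled oscillators and to the Lorenz benchmark.

Consider

$$\dot a=F(a)+Gb,\qquad b=K(a),\qquad a\in\mathbb R^n,\quad b\in\mathbb R^m, \tag{1}$$

with $F$ smooth and $G$ constant, with singular values $g_1\ge\dots\ge g_m>0$. The *gain* of $K$ is $\sup\|DK\|$ in the Euclidean operator norm. We write $\|X\|_*$ for the sum of the singular values of $X$, and $\operatorname{sym}X=(X+X^T)/2$. For an invariant probability measure $\mu$, let $h$ be the Kolmogorov–Sinai entropy. Let $\lambda^+$ and $-\lambda^-$ be the sums of the positive and of the negative Lyapunov exponents, averaged over $\mu$.

Our result has two parts.

**(I)** *For every $C^1$ law of gain at most $L$ and every compactly supported ergodic $\mu$,*

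$$h\le\min(\lambda^+,\lambda^-)\le\tfrac12\|G\|_*L+\tfrac12\int\|\operatorname{sym}DF\|_*\,d\mu. \tag{2}$$

*If the sum of all exponents is negative, the right side also bounds $\lambda_1$.*

**(II)** *Let $1\le m\le n-2$, $F(a_e)=0$ and $A=DF(a_e)$. Suppose that $(A,G)$ is controllable, and that the compression $Z$ of $A$ to $(\operatorname{range}G)^\perp$ has an eigenvalue off the imaginary axis. There are $C$ and $L_0$, depending only on $(A,G)$, with the following property.*

*For all $L\ge L_0$ and $\varepsilon>0$ there is a smooth law of gain at most $L$, with $|K|\le\varepsilon$ and support in the $\varepsilon$-ball about $a_e$, that creates a uniformly hyperbolic attractor in this ball. Its Sinai–Ruelle–Bowen (SRB) measure has a negative exponent sum, and*

$$h=\lambda^+\ge\tfrac12\|G\|_*L-C. \tag{3}$$

*Without the condition on $Z$, the same holds with $o(L)$ in place of $C$.*

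We use the following facts. A *hyperbolic attracting set* of a diffeomorphism $f$ is a uniformly hyperbolic set $\bigcap_{k\ge0}f^k(U)$, where $U$ is compact and $f(U)\subset\operatorname{int}U$.

* Ruelle's inequality states that $h\le\lambda^+$ for $C^1$ systems [8]. Time reversal gives $h\le\lambda^-$. The equality $h=\lambda^+$ is called Pesin's formula.
* A hyperbolic attracting set of a smooth system contains a transitive attractor. Its SRB measure is ergodic, satisfies Pesin's formula, and gives the time averages of almost every point in its open basin. Conversely, a transitive, locally maximal hyperbolic set carrying a measure with $h=\lambda^+$ is an attractor [10].
* Hyperbolic attracting sets persist under $C^1$ perturbation. The perturbed set is conjugate to the original by a map close to the identity, and the unstable bundle varies continuously. On such a set, entropy is upper semicontinuous in the measure [11].
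* On a compact invariant set of a planar diffeomorphism, uniform exponential separation of the singular values of $Df^k$ gives a dominated splitting [12]. If the larger one grows and the smaller one decays at uniform exponential rates, the set is therefore hyperbolic.

Part (I) is the classical volume argument. Put $X=DF+G\,DK$. The logarithmic growth rate of a volume element of any dimension lies between the sum of the negative eigenvalues of $\operatorname{sym}X$ and the sum of the positive ones. Hence $\lambda^++\lambda^-\le\int\|\operatorname{sym}X\|_*\,d\mu$. Since $\|\operatorname{sym}(G\,DK)\|_*\le\|G\|_*L$, Ruelle's inequality gives (2).

Part (II) takes four steps. We build a planar map, find a closed reference trajectory, steer the motion transverse to that trajectory, and turn the steering into a static law. Constants $C,c>0$ depend at most on $(A,G)$ and may change from line to line. Constants $C_L$ may also depend on $L$.

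The first step provides a map whose only large factors are linear. It is a dissipative version of the linked twist maps of [13], with an attractor of the kind discovered by Plykin [14]. Let $D=\operatorname{diag}(1,N)$ and $R(x_1,x_2)=(x_2,x_1)$.

**(A)** *For small $\eta>0$ and all sufficiently large even $N$, there is a smooth planar diffeomorphism $\Theta$ with two properties. It is the time-one map of a time-dependent vector field whose Lipschitz constant is bounded in terms of $\eta$ alone. The map $f_N=(RD^{-1}\Theta D)^2$ has a hyperbolic attracting set on which every measure satisfying Pesin's formula has*

$$h\ge2(1-C\eta)\log N. \tag{4}$$

To construct $\Theta$, use the coordinates $(x_1,Y)$ with $Y=Nx_2$. Choose a smooth $\psi\ge0$ that vanishes exactly on $[-\eta,1+\eta]$, has nonzero derivative elsewhere, and tends to infinity. For $0\le j<N/2$ put

$$r=\big((Y-2j-1)^2+\psi(x_1)\big)^{1/2}.$$

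The level curves with $0<r<1$ are ovals with two straight sides. Parametrize them smoothly by $s\in\mathbb R/\ell\mathbb Z$, where $\ell=2+6\eta$. Take $s=x_1$ on the upper side and $s=2+3\eta-x_1$ on the lower side.

We call the annuli $\eta\le r\le1-\eta$ *tracks*. Their *ends* are the parts with $x_1\notin[0,1]$, of total $s$-length $6\eta$. The *depth* of a point in a track is $|r|_{\mathbb Z}$, the distance from $r$ to the integers.

Choose the following smooth functions.

* Let $p$ be odd, with $p(Y+1)=p(Y)+1$. Require $p'=8$ for $|Y|_{\mathbb Z}\le2\eta$, $p'=\theta$ for $|Y|_{\mathbb Z}\ge3\eta$, and $\theta\le p'\le8$ everywhere. The constant $\theta$ satisfies $1-C\eta\le\theta<1$.
* Let $p_N$ equal $p$ on $[0,N]$ and the identity outside $[-1,N+1]$, with $1-C\eta\le p_N'\le8$. The two transition profiles are independent of $N$.
* Let $q$ lift a diffeomorphism of $\mathbb R/\ell\mathbb Z$, with $q'=8$ on the ends, $1-C\eta\le q'\le8$, and $|q(s)-s|\le C\eta$.
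* Let $\chi$ be nondecreasing, zero for $r\le\eta$, one for $r\ge2\eta$, and equal to $e^{-1/(r-\eta)}$ just above $\eta$.

Put $\Delta=q(s)-s+r+\frac12$. Both $\Delta$ and $\ell-\Delta$ lie in $[\frac14,2]$. Define

$$S(s,r)=\begin{cases}s+\chi(r)\Delta,&r\le\frac12,\\ s+\ell-\chi(1-r)(\ell-\Delta),&r\ge\frac12.\end{cases}$$

With $\chi$ and $\chi'$ evaluated at the depth,

$$\partial_sS=1+\chi\,(q'-1),\qquad \partial_rS\ge\chi+\chi'/4. \tag{5}$$

At depth at least $2\eta$ we have $\partial_rS=1$.

Set $\Theta(s,r)=(S(s,r),p(r))$ on the tracks, and $\Theta(x_1,Y)=(x_1,p_N(Y))$ on the rest of the strip $0\le x_1\le1$. We extend this map to the plane as a composition of two isotopies.

The twist $(s,r)\mapsto(S,r)$, extended by the identity, has compact support in each disc $r<1$. By Smale's theorem [15] it is isotopic to the identity within that disc, and we use the same isotopy in every disc. Next, interpolate linearly from the identity to $p$ on the annuli $0<r<1$, and to $p_N$ on the strip $-\eta<x_1<1+\eta$. The generating fields agree on overlaps. We cut them off away from the tracks and the closed strip, using fixed functions of $r$ and $x_1$. Only finitely many local patterns occur, so the Lipschitz bounds do not depend on $N$.

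Return to $(x_1,x_2)$ and put $H=D^{-1}\Theta D$ and $\varphi=RH$. Let $\mathcal H$ be the union of the tracks, $\mathcal V=R\mathcal H$, and $U=\mathcal H\cup\mathcal V$. The two families meet only in $Q=[0,1]^2$. Let $\mathcal H'$ and $\mathcal V'$ be their parts of depth at least $8\eta$.

The map $H$ sends $\mathcal H$ onto $\mathcal H'$, and it moves each point of $\mathcal V\setminus\mathcal H$ along its own oval. It follows that $\varphi(U)\subset U$ and

$$f_N(U)\subset\mathcal H'\cup\mathcal V'\subset\operatorname{int}U.$$

Let $\Lambda$ be the resulting attracting set.

Use the frame $(\partial_s,N\partial_r)$ on $\mathcal H$ and the frame $(N\partial_r,\partial_s)$ on $\mathcal V$. On straight sides both equal $\pm(\partial_{x_1},\partial_{x_2})$, so they define a continuous metric on $U$. In these frames

$$D\varphi=\pm\begin{pmatrix}0&\delta\\ \alpha&\beta\end{pmatrix},\qquad
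(\alpha,\beta,\delta)=\begin{cases}(\partial_sS,\ N\partial_rS,\ p')&\text{on }\mathcal H,\\ (1,\ 0,\ p_N')&\text{on }\mathcal V\setminus\mathcal H.\end{cases} \tag{6}$$

All entries are nonnegative, and $\alpha,\delta\in[1-C\eta,8]$.

Call a step *active* if $\beta\ge128$. At an inactive point of $\mathcal H$, (5) gives $\chi,\chi'=O(1/N)$. The depth then tends to $\eta$ as $N\to\infty$. Since $\chi/\chi'\to0$ there, we get $\chi=o(1/N)$. For large $N$, such a step changes $s$ by at most $\eta/N$ modulo $\ell$, and it has $\alpha\le\theta^{-1/2}$.

Divide a forward orbit in $\Lambda$ into blocks. A block is either one active step, or an inactive step together with its successor. Let $e$ be the lower right entry of its matrix and $\mathcal J$ the modulus of its determinant. There are three cases.

1. An active step at depth at least $2\eta$ has $e=N$ and $1-C\eta\le\mathcal J\le64$. We call this block *regular*.
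2. Any other active step has $\delta=8$. Hence $e\ge128$ and $4\le\mathcal J\le64$.
3. An inactive point $x$ is not in $\mathcal H'$, so it is in $\mathcal V'$. By the displacement bound, $\varphi(x)$ lies in $\mathcal H$ at depth at least $7\eta$. Its entries satisfy $\hat\delta=\theta$ and $\hat\alpha=q'$. If $x\in Q$, then $\delta=8$. If $x\notin Q$, then $\varphi(x)$ lies in an end and $\hat\alpha=8$. In both cases $e\ge\hat\alpha\delta\ge8(1-C\eta)$. Thus $\mathcal J=\alpha\theta\hat\alpha\delta$ satisfies $4\le\mathcal J\le\theta^{1/2}e$.

Every block has $e\ge\theta^{-1/2}\max(1,\mathcal J)$. The norm of a product of nonnegative matrices is at least the product of their lower right entries. So the larger singular value of $D\varphi^k$ grows exponentially and the smaller one decays exponentially, uniformly on $\Lambda$. This proves hyperbolicity.

Suppose now that $\mu$ satisfies Pesin's formula. By Ruelle's inequality almost all its ergodic components do too, so we may take it ergodic. Then $\lambda^+=h\le\lambda^-$, and $\log|\det D\varphi^k|\le o(k)$ along a typical orbit. If $k'$ of the first $k$ steps belong to blocks that are not regular, the three cases give

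$$\log|\det D\varphi^k|\ge k'\log2-C\eta k-O(1).$$

Hence $k'\le C\eta k+o(k)$. Regular steps contribute a factor $N$ to our lower bound on the norm, and all other blocks contribute at least one. This proves (4).

The second step concerns the linearization $\dot a=Aa+Gb$. Choose orthonormal bases in which $a=(y,z)$, $y\in\mathbb R^m$, and $Gb=(g_1b_1,\dots,g_mb_m,0)$. Then

$$\dot z=Zz+A_{zy}y,$$

the pair $(Z,A_{zy})$ is controllable, and $\dot y$ can be regarded as the input.

Fix an eigenvalue $\zeta$ of $Z$ with $\operatorname{Re}\zeta\ne0$, and a nonzero solution $z_*(t)=\operatorname{Re}(e^{\zeta t}v)$, where $Zv=\zeta v$. Put $a_*=(0,z_*)$. Let $t_*=2\pi/|\operatorname{Im}\zeta|$, or $t_*=1$ if $\zeta$ is real. The velocity of $a_*$ is orthogonal to the actuated directions, which leaves nearly all the gain available for the transverse motion.

**(B)** *For large $L$ and all sufficiently large $T\in t_*\mathbb N$, there is a smooth periodic trajectory $(a_0,b_0)$ of period $P\in(T,(1+C/L)T]$. The curve $a_0$ is an embedded circle, and*

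$$|b_0(t)-b_0(t')|\le\tfrac L2\,|a_0(t)-a_0(t')|. \tag{7}$$

*After a positive rescaling of $a_*$, the first two derivatives of $a_0-a_*$ are $o(|\dot a_*|)$, uniformly on $[0,T]$ as $T\to\infty$.*

By time reversal we may assume $\operatorname{Re}\zeta<0$. With $e_1$ the first unit vector of $\mathbb R^m$, let

$$\Gamma=\{a_*(t):t\ge0\}\cup\{(y_1e_1,0):0\le y_1\le1\}.$$

This set is compact. Controllability gives a smooth trajectory on $[0,1]$ from $(e_1,0)$ to $a_*(0)$, with $y=(1+t)e_1$ on $[0,\frac14]$ and $y=0$ on $[\frac34,1]$. We call it the *bridge*.

The bridge can be chosen embedded, and meeting $\Gamma$ only at its endpoints. Its two outer pieces already have these properties. In Brunovský coordinates [16], trajectories are jets of $m$ freely chosen functions. A double point or a zero of the velocity imposes $n\ge3$ conditions on at most two times. Meeting a given curve imposes $n-1\ge2$ conditions on one time. By multijet transversality [17], a perturbation on $(\frac14,\frac34)$ that is flat at both ends avoids all these events. Fix such a bridge.

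Let $\omega$ be smooth and nonincreasing, equal to one below $\frac12$, positive below $1$, and zero from $1$ on. For large $\nu$ put

$$V(y_1)=\nu y_1\,\omega(y_1)+1-\omega(y_1),\qquad z_\nu=(\nu-Z)^{-1}A_{zy}e_1.$$

Then $V$ is $C\nu$-Lipschitz and $|z_\nu|\le C/\nu$. The input $\dot y=V(y_1)e_1$ admits a trajectory that, while $y_1\le\frac12$, is

$$y=e^{\nu t-(\nu+\|Z\|+1)T}e_1,\qquad z=z_*(t)+y_1z_\nu.$$

On $[0,T]$ we have $y_1\le Ce^{-T}|\dot a_*|$, which gives the last assertion of (B).

The value $y_1=\frac12$ is reached before time $(1+C/\nu)T$. The further time to reach $y_1=1$ is $\int_{1/2}^1dy_1/V$, which tends to zero as $\nu\to\infty$. For $\nu$ and $T$ large, this first arc therefore stays arbitrarily close to $\Gamma$ and ends arbitrarily close to $(e_1,0)$.

We close it with a perturbed bridge. Keep $y=(1+t)e_1$ on $[0,\frac14]$. On $[\frac34,1]$ replace $y=0$ by the backward continuation of the exponential above, and cut this term off in the middle part. Correct the final value of $z$ by adding to $y$ a small combination of fixed functions supported in $(\frac14,\frac34)$, which is possible by controllability. For large $\nu$, and then large $T$, the perturbation is small in $C^2$. The bridge thus remains uniformly embedded, and its middle part stays at distance at least $c$ from the first arc.

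Outside that middle part, the closed curve is a single solution of $\dot y=V(y_1)e_1$ with $\dot y_1>0$. So the whole curve is embedded. The function $\dot y-V(y_1)e_1$ vanishes outside the middle part, and on the bridge it and its time derivative are bounded by $C\nu$. It is therefore a $C\nu$-Lipschitz function of $a_0$, and so is $b_0$. Taking $\nu=cL$ proves (B).

The third step steers the transverse motion. Put $d=n-1$, and let $E(t)$ be a smooth $P$-periodic orthonormal frame of $\dot a_0(t)^\perp$. The transverse equation is

$$\dot w=(E^TAE-E^T\dot E)w+Bu,\qquad B=E^TG,\quad w\in\mathbb R^d. \tag{8}$$

Along $a_*$ there is a $t_*$-periodic frame $E_*$ whose first $m$ vectors are the $y$-axes. By (B) we can choose $E$ so that $E-E_*\to0$ in $C^1[0,T]$. By (B) also, $|\dot b_0|\le C|\dot a_0|$ on $[0,T]$.

We remove the drift by pole placement and then steer with the Gramian. Both devices come from Brockett [18], with the correction given by Abdelgalil and Georgiou [19].

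Let $\Pi$ be the line or plane spanned by $a_*$. Choose a constant matrix $K_0$ such that $A+GK_0$ agrees with $Z$ on $\Pi$. The induced pair on $\mathbb R^n/\Pi$ is controllable. We can therefore also place its eigenvalues at distinct points of $\operatorname{Re}\zeta+(2\pi i/t_*)\mathbb Z$, avoiding $\zeta$ and $\bar\zeta$ if $\zeta$ is not real.

Since $\dot a_*$ solves $\dot\xi=(A+GK_0)\xi$, the projection $w=E_*^T\xi$ maps the system $\dot\xi=(A+GK_0)\xi+Gu'$ onto the transverse equation along $a_*$ with $u=K_0E_*w+u'$. That equation is therefore controllable on $[0,t_*]$, and its free period map is $e^{t_*\operatorname{Re}\zeta}I$.

On $[0,T]$ substitute $w=e^{t\operatorname{Re}\zeta}\tilde w$ and $u=K_0E_*w+e^{t\operatorname{Re}\zeta}\tilde u$ in (8). This gives

$$\dot{\tilde w}=\tilde A(t)\tilde w+B(t)\tilde u,\qquad\|\tilde A\|\le C. \tag{9}$$

On every *slot* $[jt_*,(j+1)t_*]$, the free transition matrix is $I+o(1)$ and the controllability Gramian is at least $cI$. For large $T$, $B$ is within $1/L$ of the constant matrix $E_*^TG$.

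Let $L'=L-C_1$. We choose $C_1$ so that $\|D_{\tilde w}\tilde u\|\le L'$ implies

$$|\dot b_0|/|\dot a_0|+\|D_wu\|\le L-3\quad\text{on }[0,T]. \tag{10}$$

Say that a diffeomorphism *costs at most* $t$ if it is the flow map of (9), under a feedback $\tilde u(t,\tilde w)$ of gain at most $L'$, over consecutive slots of total length at most $t$. We require this from every starting slot that leaves enough room in $[0,T]$. Costs add under composition. For $\sigma\in\{0,\pm1\}^m$, let $\Sigma_\sigma$ be the $d\times d$ matrix $\operatorname{diag}(\sigma_1g_1,\dots,\sigma_mg_m,0,\dots,0)$.

**(C)** *For large $L$, and uniformly in large $T$, the following bounds hold.*

1. *The identity costs one slot. The time-one map of an $M$-Lipschitz vector field has cost bounded in terms of $M$.*
2. *A matrix $X$ with $\det X>0$ costs at most $(C/L)\log(\|X\|+\|X^{-1}\|)+C_L$.*
3. *For $t\in t_*\mathbb N$, the matrix $\exp(L't\Sigma_\sigma)$ costs at most $(1+C/L)t+C_L$.*

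For the first bound, let $\Psi(t)$ be the free transition matrix from the start of a slot, and let $W(t)=\int_0^t\Psi^{-1}BB^T\Psi^{-T}$. Given a map $\Phi$, put $\Xi=\Psi(t_*)^{-1}\Phi-\mathrm{id}$. The input $\tilde u=B^T\Psi^{-T}W(t_*)^{-1}\Xi(w_0)$ produces

$$\tilde w(t)=\Psi(t)\big[w_0+W(t)W(t_*)^{-1}\Xi(w_0)\big],$$

which ends at $\Phi(w_0)$. If $\sup\|D\Phi-I\|$ is below a small fixed threshold, then $w_0\mapsto\tilde w(t)$ is a diffeomorphism with uniformly Lipschitz inverse. The input is then a smooth feedback of gain at most one. The flow of an $M$-Lipschitz field splits into such maps, and their number is bounded in terms of $M$. In particular, all rotations can be performed in one common time $C$.

For the other two bounds, apply $\tilde u_i=L'\sigma_i\tilde w_i$ for a time $t$. The closed-loop matrix is $L'\Sigma_\sigma+O(1)$. On any exterior power, let $\kappa$ be the top eigenvalue induced by $\Sigma_\sigma$. Split a vector as $\xi_++\xi_-$, along its eigenspace and the orthogonal complement.

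Every vector grows at rate at most $L'\kappa+C$. For large $L'$, the spectral gap makes the cone $|\xi_-|\le|\xi_+|$ invariant, and in this cone $|\xi_+|$ grows at rate at least $L'\kappa-C$. Comparing successive exterior powers shows that the logarithms of the singular values of the transition matrix are the diagonal entries of $L't\Sigma_\sigma$, up to $Ct$.

We now add the two rotations of the singular value decomposition, one before this stage and one after it. In time $t+C$ we obtain

$$\exp(L't\Sigma_\sigma+\mathcal E),\qquad \mathcal E\text{ diagonal},\quad\|\mathcal E\|\le Ct. \tag{11}$$

Other choices of the rotations put the diagonal entries in any order.

To prove the second bound, it suffices to treat $X=\exp(\operatorname{diag}\xi)$. If some $|\xi_i|\ge L'g_1t_*$, apply (11) to that coordinate with $t=t_*$ and $\sigma=(\operatorname{sign}\xi_i,0,\dots,0)$. This takes time $C$ and lowers the $\ell^1$ norm of the remaining exponent by at least $cL$. After at most $C|\xi|/L$ repetitions the remainder is $O(L)$, and it costs $C_L$ by the first bound. The third bound follows by using the second to cancel $\mathcal E$ in (11).

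The fourth step assembles the law. Take $\eta=1/L$ and $\sigma=(-1,1,-1,\dots)$, and set $g_{m+1}=0$. Since $m\le n-2$, the space $\mathbb R^d$ contains the $\lceil m/2\rceil$ coordinate planes $(w_{2j-1},w_{2j})$. For large $t\in t_*\mathbb N$, let $N_j$ be an even integer within a factor two of $\exp[L't(g_{2j-1}+g_{2j})]$.

Multiplying $\exp(L't\Sigma_\sigma)$ by a diagonal matrix with entries in $[\frac12,2]$ gives a matrix $\mathcal D$ that acts on the $j$th plane as a positive multiple of $\operatorname{diag}(1,N_j)$. Let $f$ act as $f_{N_j}$ on that plane, and as multiplication by $\frac12$ on any remaining coordinates.

The swap $R$ is a quarter turn composed with a reflection that commutes with $D$. Conjugation by reflections and scalars preserves the Lipschitz constant of a vector field. Hence $f$ is a composition of two copies of $\mathcal D$, two copies of $\mathcal D^{-1}$, and a fixed number of maps of cost $C_L$. Its cost is at most $4(1+C/L)t+C_L$.

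Put $u=0$ on $[T,P]$. Since $E^T\dot E$ is antisymmetric, the resulting transition matrix $X_0$ of (8) satisfies $\|X_0^{\pm1}\|\le e^{\|A\|(P-T)}$. So $(e^{T\operatorname{Re}\zeta}X_0)^{-1}$ costs at most $CT/L+C_L$. For large $T$ we can fit $f$, followed by this correction, into $[0,T]$ with

$$t\ge(1-C/L)\,T/4. \tag{12}$$

Unused slots are filled with the identity. The period map of (8) is then exactly $f$.

By (A), $f$ has a hyperbolic attracting set. The entropy of a measure on it is at most the sum of the entropies of its planar marginals, while $\lambda^+$ is additive. If the measure satisfies Pesin's formula, Ruelle's inequality therefore forces each marginal to satisfy it. Combining (4), (12) and the bound on $P$ gives

$$\frac hP\ge\frac{2(1-C/L)\,(L't\|G\|_*-C)}{(1+C/L)\,T}\ge\tfrac12\|G\|_*L-C. \tag{13}$$

This estimate survives perturbation. Let smooth maps converge to $f$ in $C^1$ near its trapping region, and transport their SRB measures by the conjugacies. Their entropies equal the integrals of their logarithmic unstable Jacobians, and these functions converge uniformly. Upper semicontinuity and Ruelle's inequality show that every limit measure satisfies Pesin's formula. Along the corresponding subsequence, the entropies converge to its entropy. Thus (13) holds, with an arbitrarily small loss, for the SRB measures of all sufficiently close maps.

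Now fix $T$. Multiply $u$ by a smooth function of time with values in $[0,1]$, which vanishes near the slot boundaries and equals one outside short intervals around them. This makes $u$ smooth and periodic, preserves (10), and changes the period map arbitrarily little in $C^1$ on compact sets.

Choose a ball in $w$-space whose interior contains all trajectories from the trapping region over one period. For $w$ in this ball and small $\varrho>0$, define

$$K\big(a_0(\tau)+\varrho E(\tau)w\big)=b_0(\tau)+\varrho\,u(\tau,w). \tag{14}$$

Because $a_0$ is embedded, this is a well-defined static law on a tube. In the coordinates $(\tau,w)$, the closed loop $\dot a=Aa+GK(a)$ reads

$$(\dot a_0+\varrho\dot Ew)\,\dot\tau+\varrho E\dot w=\dot a_0+\varrho\,(AEw+Gu).$$

Its tangential component gives $\dot\tau=1+O(\varrho)$, and its normal component gives (8) with error $O(\varrho)$. Both estimates hold in $C^1$. As $\varrho\to0$, the return map tends in $C^1$ to the period map, and the return time tends to $P$.

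The derivative of (14) along the curve is $\dot b_0/|\dot a_0|+O(\varrho)$, and its normal derivative is $D_wu$. For points with nearby phases, the difference quotients are bounded using (10) on $[0,T]$ and (7) on $[T,P]$. For points with separated phases, they are at most $L/2+o(1)$ by (7). Thus $K$ is $(L-2)$-Lipschitz on a sufficiently thin tube.

Kirszbraun's theorem [20] extends $K$ to $\mathbb R^n$ with the same Lipschitz constant. Project its values onto a large ball, mollify, and multiply by a slowly varying cutoff. The result is a smooth, compactly supported law of gain at most $L$. It is arbitrarily $C^1$-close to (14) on compact subsets of the open tube.

Finally, apply $K_\epsilon(a)=\epsilon K((a-a_e)/\epsilon)$ to the nonlinear system (1). The gain is unchanged, while the amplitude and the radius of the support are $O(\epsilon)$. In the rescaled variable, the closed loop converges to $Aa+GK(a)$ in $C^1$ on compact sets. For small $\epsilon$ it therefore has a hyperbolic attractor. The entropy of its SRB measure is the entropy of the return map divided by the mean return time, so (13) gives (3).

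The exponent sum is strictly negative. Otherwise $h=\lambda^+=\lambda^-$, and the attractor would also attract in reversed time. It would then contain its stable manifolds and be open, which is impossible for a nonempty compact subset of $\mathbb R^n$.

It remains to treat the case where all eigenvalues of $Z$ are imaginary. Replace $y$ by $y-\kappa A_{zy}^Tz$ with small $\kappa>0$. This fixes $G$ and replaces $Z$ by $Z+\kappa A_{zy}A_{zy}^T$, whose trace is positive. Gains change by a factor $1+O(\kappa)$. The case already proved gives $h\ge\frac12(1-C\kappa)\|G\|_*L-C(\kappa)$ for large $L$. Letting $L\to\infty$ and then $\kappa\to0$ completes the proof of (II).

As a first example, take two coupled damped oscillators,

$$\ddot x_1+\dot x_1+2x_1-x_2=b_1,\qquad\ddot x_2+\dot x_2+2x_2-x_1=b_2.$$

With $b_2=0$ the system is controllable and $\operatorname{tr}Z=-1$. The optimal entropy at gain $L$ is $L/2+O(1)$. With both actuators $Z=0$, and the optimum is $L+o(L)$. The second actuator thus asymptotically doubles the attainable entropy.

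The second example is the Lorenz benchmark of [6],

$$\dot a_1=10(a_2-a_1),\qquad\dot a_2=a_1(20-a_3)-a_2,\qquad\dot a_3=a_1a_2-\tfrac83a_3+b.$$

We use the long-time form of its cost,

$$J=e^{-\lambda_1}+\gamma\langle b^2\rangle.$$

The average is taken in a compactly supported ergodic measure, and the exponent sum must be negative. Let $J_L$ be the infimum over all such measures and all $C^1$ laws of gain at most $L$.

Put $\tilde a_3=a_3-30$. Direct computation gives

$$\tfrac12\tfrac{d}{dt}(a_1^2+a_2^2+\tilde a_3^2)=-10a_1^2-a_2^2-\tfrac83\tilde a_3^2+\tilde a_3(b-80).$$

Averaging and completing the square yields $\langle a_2^2+\tilde a_3^2\rangle\le\frac3{20}\langle(b-80)^2\rangle$. Splitting $\operatorname{sym}DF$ into its diagonal and off-diagonal parts gives $\|\operatorname{sym}DF\|_*\le\frac{41}3+(a_2^2+\tilde a_3^2)^{1/2}$. By (I), every admissible law obeys

$$\lambda_1\le\tfrac L2+23+\tfrac15\langle b^2\rangle^{1/2}. \tag{15}$$

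For the converse, take the equilibrium $a_e=(c_0,c_0,19)$ with $c_0^2=152/3$. Here $G=(0,0,1)^T$, $AG=(0,-c_0,-\frac83)^T$, and the first component of $A^2G$ is $-10c_0$. The pair $(A,G)$ is therefore controllable. Moreover,

$$Z=\begin{pmatrix}-10&10\\1&-1\end{pmatrix}$$

has the eigenvalue $-11$. Part (II) gives hyperbolic attractors with $\lambda_1\ge L/2-C$ and arbitrarily small actuation.

If $J<1$, then $\langle b^2\rangle<1/\gamma$. Together with (15), this shows that for every $\gamma>0$ and $L\ge L_0$,

$$e^{-23-1/(5\sqrt\gamma)}\,e^{-L/2}\le J_L\le Ce^{-L/2}. \tag{16}$$

For large gain, all three exponents reported in [6] are thus exceeded with as little actuation as desired. Without a gain limit the infimum of the cost is zero, and it is not attained.

We have shown that the chaos available to static feedback is set by the gain, at the rate $\frac12\|G\|_*$ per unit gain. A penalty on the amplitude does not change this rate. Some restriction on the number of inputs is necessary: for $n=3$ and $G=I$, a measure of positive entropy has only one positive exponent, so $h\le L+O(1)$ in a bounded region.

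The construction uses the linearized model and the full state. Its basin is open but may be very thin, and we have not estimated the constants in (II) or the tolerance to noise. The attractors do persist under $C^1$-small changes of the law. Polynomial laws, which belong to the search space of [6], therefore attain the same rate when their gain is measured near the equilibrium. Whether a learning algorithm can find such laws, with a large basin, remains open.
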